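\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand\Pic{\operatorname{Pic}}
\newcommand\Ext{\operatorname{Ext}}
\newcommand\Tor{\operatorname{Tor}}
\newcommand\Hom{\mathcal{H}om}
\newcommand\lra{\longrightarrow}
\newcommand\ot{\otimes}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\GG{\mathcal{G}}
\newcommand\HH{\mathcal{H}}
\newcommand\KK{\mathcal{K}}
\newcommand\LL{\mathcal{L}}
\newcommand\PP{\mathcal{P}}
\newcommand\ZZ{\mathcal{Z}}
\newcommand\Ah{\hat{A}}
\newcommand\sh{\hat{\mathcal S}}

\title{Generic vanishing by clearing denominators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of Hacon's Generic Vanishing Theorem, valid in
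every characteristic. The implication used in applications is obtained by
clearing the denominators of a \v Cech cocycle.
\end{abstract}
\maketitle

\section{Introduction}

Generic vanishing began with the following theorem of Green and Lazarsfeld
\cite{GL1}.

\begin{thm}\label{GLthm}
Let $a$ be the Albanese map of a smooth complex projective variety $X$. The set
of $P\in\Pic^0(X)$ with $H^i(X,\omega_X\ot P)\neq0$ has codimension at least
$i-\dim X+\dim a(X)$.
\end{thm}

Hacon \cite{Hac} discovered that this is a consequence of vanishing theorems of
Kodaira type, together with a criterion valid for all coherent sheaves on an
abelian variety. The purpose of this note is to simplify the proof of that
criterion.

To state it, fix an abelian variety $A$ of dimension $g$ over an algebraically
closed field $k$. Write $\Ah$ for its dual, $\LL$ for the normalized Poincar\'e
bundle, and $p,q$ for the first and second projections of $A\times\Ah$. Put
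$$R\sh(-)=Rq_*(p^*(-)\ot\LL),\qquad D_A(-)=R\Hom(-,\omega_A[g]).$$
An ample line bundle $L$ on $\Ah$ gives a vector bundle
$\hat L=p_*(\LL\ot q^*L)$ on $A$.

\begin{thm}[{\cite[Theorem 1.2]{Hac}}]\label{main}
For a coherent sheaf $\FF$ on $A$, these two conditions are equivalent:
\begin{enumerate}
\item $H^i(A,\FF\ot\hat L^\vee)=0$ for all $i>0$ and all sufficiently ample line
bundles $L$ on $\Ah$;
\item $R\sh(D_A(\FF))\cong R^0\sh(D_A(\FF))$, that is, $R^j\sh(D_A(\FF))=0$ for
$j\neq0$.
\end{enumerate}
More precisely, the vanishing in {\rm(1)} for the large powers of one ample line
bundle implies {\rm(2)}, and {\rm(2)} implies that vanishing for every ample $L$.
\end{thm}

For such a sheaf the loci
$$V^i(\FF)=\{P\in\Ah\ |\ H^i(A,\FF\ot P)\ne0\}$$
decrease with $i$ and have codimension at least $i$ (Corollary \ref{loci}). Hacon
also used the criterion to prove the projective case of a conjecture of Green and
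Lazarsfeld \cite[Problem 6.2]{GL2}, for which Pareschi \cite{Pa} gave a different
argument.

\begin{thm}\label{conj}
Let $X$ be a smooth complex projective variety whose Albanese map is generically
finite onto its image. The $i$-th direct image on $\Pic^0(X)$ of the Poincar\'e
bundle of $X\times\Pic^0(X)$ is zero for $i<\dim X$.
\end{thm}

Hacon's proof of Theorem \ref{main} has two stages. First, duality and two
applications of the derived projection formula identify the dual of
$R\Gamma(\FF\ot\hat L^\vee)$ with $R\Gamma(R\sh(D_A(\FF))\ot L)$. Second, the
sheaves $R^j\sh(D_A(\FF))$ are recovered from this hypercohomology. This uses
their coherence, the hypercohomology spectral sequence, Serre's vanishing theorem
to make it degenerate, and Serre's theorem on global generation. Pareschi and
Popa carry out the first stage with Mukai's inversion theorem in
\cite[\S2]{PP1}, and for general kernels in \cite[\S\S2--3]{PP2}. Both papers
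keep the second stage. Schnell \cite{Sch} proves a variant, stated in terms of
isogenies, from the formal properties of his symmetric Fourier--Mukai transform.

Here we work with cochains. We represent $R\sh(D_A(\FF))$ by the \v Cech complex
$\KK$ of an affine cover of $A$. The global sections of $\KK\ot L$ are then
exactly the \v Cech cochains of $D_A(\FF)\ot\hat L$, so the first stage reduces
to Serre duality. The second stage is replaced by the following observation.
\emph{If $z$ is a cocycle of $\KK$ defined where a section $s$ of an ample bundle
does not vanish, then $s^mz$ is a global cocycle for large $m$. By {\rm(1)} it is
a coboundary $\delta w$, and so $z=\delta(w/s^m)$.}

This proves $(1)\Rightarrow(2)$ without any higher cohomology on $\Ah$. The
converse is a dimension shift. Hacon's proof is already brief, and the saving is
in what the argument rests on: we use none of the four ingredients of the second
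stage, no derived projection formula, and no inversion theorem. The same
observation gives Theorem \ref{conj} in \S\ref{GL}.

\medskip
\noindent{\bf Attribution.} The theorems are not new. The idea of testing against
the bundles $\hat L$ is Hacon's, the identity \eqref{sections} is a cochain
version of his first stage, and the last sentence of Theorem \ref{main} can also
be read off from his proof. The relative \v Cech complex is the usual tool for
cohomology and base change \cite[\S5]{Mum}. Clearing denominators is Serre's way
of recovering a sheaf from its graded module \cite{Se}. Our contribution is only
to combine these two classical devices into a proof of Theorem \ref{main}. The
proof of Corollary \ref{loci} follows \cite{Sch}, and the idea of avoiding
Koll\'ar's theorems in Theorem \ref{conj} by working on $X$ itself is from
\cite{PP2}.

\subsection{Notation and conventions}
Varieties are integral, and vector bundles are locally free sheaves of finite
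rank. The differential of a complex is written $\delta$, and $\HH^j$ denotes its
$j$-th cohomology sheaf. For any variety $X$, the projections of $X\times\Ah$ are
again called $p$ and $q$. If $s$ is a section of a line bundle on $\Ah$, then
$U_s$ is the open set where $s$ does not vanish.

\section{Preliminaries}

\subsection{\v Cech complexes}\label{cech}
Let $X$ be a projective variety with a finite affine open cover $\{V_i\}$. For a
nonempty set of indices $I$, let $V_I=\bigcap_{i\in I}V_i$. The hypercohomology
of a bounded complex $D$ of quasi-coherent sheaves on $X$ is the cohomology of
the total \v Cech complex $C(D)$, whose terms are
$$C^j(D)=\bigoplus_{l+|I|-1=j}\Gamma(V_I,D^l).$$
Now suppose that the $D^l$ are vector bundles, and let $\PP$ be a line bundle on
$X\times\Ah$. The relative \v Cech complex $\KK=\KK(D,\PP)$ is the complex of
sheaves on $\Ah$ given by
$$\KK^j(U)=\bigoplus_{l+|I|-1=j}\Gamma(V_I\times U,\ p^*D^l\ot\PP).$$
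It is bounded and its differential is $\OO_{\Ah}$-linear. Its terms are
quasi-coherent, and they are torsion free because each $V_I\times\Ah$ is
integral. It computes direct images:
\begin{equation}\label{sheaves}
\HH^j(\KK)=R^jq_*(p^*D\ot\PP).
\end{equation}
(See \cite[III.4.5 and III.8.7]{Har}. The \v Cech resolution is functorial and
its terms are acyclic, so one passes from sheaves to bounded complexes by taking
total complexes.)

Let $L$ be a line bundle on $\Ah$. Since $L$ and the $D^l$ are locally free,
there is an equality of complexes
\begin{equation}\label{sections}
\Gamma(\Ah,\KK\ot L)=C\bigl(D\ot p_*(\PP\ot q^*L)\bigr).
\end{equation}
Indeed, on both sides the summand indexed by $(l,I)$ is
$\Gamma(V_I\times\Ah,\ p^*D^l\ot\PP\ot q^*L)$, with the same differentials.

\subsection{Sheaves on abelian varieties}\label{abelian}
Three textbook facts will be used.

\smallskip
\noindent{\bf (a) Serre duality} \cite[III.7.6]{Har}. Choose a finite resolution
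$E_\bullet$ of the coherent sheaf $\FF$ by vector bundles. Then
$D=\Hom(E_\bullet,\omega_A)[g]$ represents $D_A(\FF)$. For every vector bundle
$N$ on $A$ and every integer $j$,
$$H^j(C(D\ot N))=\Ext^{g+j}(\FF\ot N^\vee,\omega_A)
\cong H^{-j}(A,\FF\ot N^\vee)^\vee .$$

\smallskip
\noindent{\bf (b) Extension of sections} \cite[II.5.14]{Har}. Let $s$ be a
section of a line bundle $M$ on $\Ah$, and let $z$ be a section over $U_s$ of a
quasi-coherent sheaf $\GG$. For all large $m$, the section $s^mz$ extends to a
global section of $\GG\ot M^m$.

\smallskip
\noindent{\bf (c) Ample line bundles} \cite[\S\S5, 16]{Mum}. An ample line bundle
on an abelian variety has no higher cohomology. Hence, if $L$ is ample on $\Ah$,
then $R^ip_*(\LL\ot q^*L)=0$ for $i>0$, and $\hat L$ is a vector bundle whose
formation commutes with base change.

\section{Main result}

\begin{proof}[Proof of Theorem \ref{main}]
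Take $X=A$, let $D$ be as in (a), and put $\KK=\KK(D,\LL)$. By \eqref{sheaves},
condition (2) says that $\HH^j(\KK)=0$ for $j\ne0$. By \eqref{sections} and (a),
for every ample $L$ we have
$$H^j\bigl(\Gamma(\KK\ot L)\bigr)\cong H^{-j}(A,\FF\ot\hat L^\vee)^\vee .$$
This group is always zero for $j>0$, and the vanishing in (1) says that it is
zero for $j<0$.

\smallskip
$(1)\Rightarrow(2)$. Let $M$ be an ample line bundle on $\Ah$. It is enough to
show, for each $j$, that
\begin{equation}\label{clear}
H^j\bigl(\Gamma(\KK\ot M^m)\bigr)=0\ \text{ for all }m\gg0
\quad\Longrightarrow\quad \HH^j(\KK)=0 .
\end{equation}
The sets $U_s$, with $0\neq s\in H^0(M^e)$ and $e>0$, form a basis of the
topology. Let $z\in\KK^j(U_s)$ be a cocycle. By (b), for all large $m$ the
section $s^mz$ extends to some $\tilde z\in\Gamma(\KK^j\ot M^{em})$. Since
$\delta\tilde z$ vanishes on $U_s$ and $\KK^{j+1}$ is torsion free,
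$\delta\tilde z=0$. For $m$ large the hypothesis gives $\tilde z=\delta w$, and
then $z=\delta(w/s^m)$ on $U_s$.

\smallskip
$(2)\Rightarrow(1)$. Let $L$ be any ample line bundle. The terms of $\KK\ot L$
have no higher cohomology. Indeed, $V_I\times\Ah\to\Ah$ is an affine morphism and
$V_I$ is affine, so the $i$-th cohomology group of the summand $(l,I)$ is
$$H^i(V_I\times\Ah,\ p^*D^l\ot\LL\ot q^*L)
=\Gamma\bigl(V_I,\ D^l\ot R^ip_*(\LL\ot q^*L)\bigr),$$
which is zero for $i>0$ by (c). Let $\ZZ^j\subset\KK^j\ot L$ be the sheaf of
cocycles. By (2), the sequence
$$0\lra\ZZ^{j-1}\lra\KK^{j-1}\ot L\lra\ZZ^j\lra0$$
is exact for every $j<0$. As $\KK$ is bounded, it follows that for $j<0$
\[
H^j\bigl(\Gamma(\KK\ot L)\bigr)\cong H^1(\ZZ^{j-1})\cong H^2(\ZZ^{j-2})
\cong\cdots=0.\qedhere
\]
\end{proof}

The proof did not use the coherence of the sheaves $\HH^j(\KK)$, which holds
because $q$ is proper. It enters only in the following two complements.

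\begin{rem}
It suffices to check (1) for a single $L$ that is ample enough in terms of $\FF$.
To see this, take $M$ very ample and cover $\Ah$ by finitely many affine sets
$U_s$ with $s\in H^0(M)$. On each of them, finitely many cocycles generate all
the sheaves $\HH^j(\KK)$, and one exponent $m$ clears all their denominators. If
$L\ot M^{-m}$ is globally generated, then $\HH^j(\KK)\ot L$ is generated by
classes of global cocycles of $\KK\ot L$. So the vanishing in (1) for one such
$L$ implies (2).
\end{rem}

\begin{cor}[{cf. \cite[Corollary 3.2]{Hac}}]\label{loci}
If $\FF$ satisfies the conditions of Theorem \ref{main}, then
$V^0(\FF)\supset V^1(\FF)\supset\cdots$, and each component of $V^i(\FF)$ has
codimension at least $i$.
\end{cor}

\begin{proof}
The complex $\KK$ is bounded, its terms are flat over $\Ah$, and its only
cohomology sheaf is $\GG=\HH^0(\KK)$. Its fiber at a closed point $P$ is
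$C(D\ot P)$. So (a) gives
$$\Tor_i(\GG,k(P))\cong H^i(A,\FF\ot P^\vee)^\vee .$$
Thus $P^\vee\in V^i(\FF)$ if and only if the stalk $\GG_P$ is nonzero and has
projective dimension at least $i$. This proves the inclusions.

The set $-V^i(\FF)$ is closed by semicontinuity. Let $W$ be one of its
components, of codimension $c$. The local ring of $\Ah$ at the generic point of
$W$ is regular of dimension $c$. Hence $\GG$ has a free resolution of length at
most $c$ near that point, and so at a general closed point of $W$. Therefore
$i\le c$.
\end{proof}

\section{A conjecture of Green and Lazarsfeld}\label{GL}

In this section $k=\mathbb C$. The Kawamata--Viehweg theorem
\cite[Theorem 4.3.1]{La} states that $H^i(Y,B^{-1})=0$ for $i<\dim Y$ whenever
$B$ is a nef and big line bundle on a smooth projective variety $Y$. We use it in
the following well-known form.

\begin{lem}\label{KV}
Let $b:Y\to\Ah$ be a morphism from a smooth projective variety, and let
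$B=b^*L$ with $L$ ample. Then $H^i(Y,B^{-1})=0$ for $i<\dim b(Y)$.
\end{lem}

\begin{proof}
If $\dim b(Y)=\dim Y$, then $B$ is nef and big. So we may assume that
$0<\dim b(Y)<\dim Y$. Let $Z$ be a smooth very ample divisor on $Y$. It is
connected, and $b(Z)=b(Y)$ because the nonempty fibers of $b$ have positive
dimension. Since $B(Z)$ is ample, $H^i(Y,B^{-1}(-Z))=0$ for $i<\dim Y$. In this
range $H^i(Y,B^{-1})$ therefore injects into $H^i(Z,B^{-1}|_Z)$, and we conclude
by induction on $\dim Y$.
\end{proof}

Theorem \ref{conj} follows by applying the next statement to the Albanese map.

\begin{thm}\label{conjGL}
Let $a:X\to A$ be a morphism from a smooth complex projective variety, and put
$\PP=(a\times\mathrm{id})^*\LL$. Then $R^iq_*\PP=0$ for $i<\dim a(X)$.
\end{thm}

\begin{proof}
Let $\KK=\KK(\OO_X,\PP)$. By \eqref{sheaves}, \eqref{sections} and (c),
$$\HH^i(\KK)=R^iq_*\PP,\qquad
H^i\bigl(\Gamma(\KK\ot L)\bigr)=H^i(X,a^*\hat L)$$
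for every ample $L$. The proof of \eqref{clear} applies to any complex of torsion
free quasi-coherent sheaves on $\Ah$. So it suffices to show that
$H^i(X,a^*\hat L)=0$ for $i<\dim a(X)$.

Let $\phi_L:\Ah\to A$ be the isogeny $y\mapsto t_y^*L\ot L^{-1}$. By
\cite[Proposition 3.11]{Muk},
\begin{equation}\label{mukai}
\phi_L^*\hat L\cong(L^{-1})^{\oplus h^0(L)} .
\end{equation}
Let $X'=X\times_A\Ah$, with projections $\psi:X'\to X$ and $b:X'\to\Ah$. The map
$\psi$ is finite and \'etale. So, by the trace map, $H^i(X,a^*\hat L)$ is a
direct summand of
$$H^i(X',\psi^*a^*\hat L)\cong H^i(X',b^*L^{-1})^{\oplus h^0(L)} .$$
Each component of $X'$ is smooth, and its image under $b$ has dimension
$\dim a(X)$. Lemma \ref{KV} now gives the required vanishing.
\end{proof}

\begin{rem}
Hacon's finer statement \cite[Theorem 4.1]{Hac} follows from Theorem \ref{main}
by his argument, which we do not simplify and recall only for completeness. Put
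$n=\dim X$, $d=\dim a(X)$ and $\FF_j=R^ja_*\omega_X$. Koll\'ar \cite{Ko1,Ko2}
proved, for any morphism $a$ from a smooth complex projective variety to a
projective variety, that $\FF_j=0$ for $j>n-d$, that ample twists of $\FF_j$ have
no higher cohomology, and that $Ra_*\omega_X\cong\bigoplus_j\FF_j[-j]$.

Apply the second assertion to $R^jb_*\omega_{X'}=\phi_L^*\FF_j$. Together with
\eqref{mukai} and the trace map, it shows that each $\FF_j$ satisfies (1). By
Grothendieck duality, $Ra_*\OO_X\cong\bigoplus_jD_A(\FF_j)[j-n]$. The projection
formula and Theorem \ref{main} then give
$$Rq_*\PP\cong R\sh(Ra_*\OO_X)\cong
\bigoplus_{j=0}^{n-d}R^0\sh(D_A(\FF_j))[j-n].$$
Finally, $H^i(X,\omega_X\ot a^*P)\cong\bigoplus_jH^{i-j}(A,\FF_j\ot P)$, so
Corollary \ref{loci} yields Theorem \ref{GLthm}.
\end{rem}

\end{document}
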